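# A short proof that fractional $p$-caloric functions are Lipschitz

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jesus, Sobral and Urbano proved that weak solutions of $\partial_tu+(-\Delta_p)^su=0$ with $2<p<2/(1-s)$ are Lipschitz in space, and also in time when $p>1/(1-s)$. We give an elementary proof that works directly with the weak formulation. It is an induction on dyadic scales, based on the fact that an increment over $2h$ is the sum of two increments over $h$. It uses no viscosity solutions, no previous continuity result, and no bootstrap of Hölder exponents.

## 1. Introduction

Let $d\ge1$, $p\ge2$ and $0<s<1$. Write $Q_R=B_R\times(-R^2,0]$ and
$$J(a)=|a|^{p-2}a,\qquad K(z)=|z|^{-d-sp},\qquad q=p-1-sp>-1 .$$
Define the energy form and the norm of the tail space $L^{p-1}_{sp}$ by
$$\mathcal E(f,\varphi)=\iint J\big(f(x)-f(x+z)\big)\big(\varphi(x)-\varphi(x+z)\big)K(z)\,dx\,dz,$$
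$$\|f\|_*=\Big(\int_{\mathbb R^d}\frac{|f(x)|^{p-1}}{1+|x|^{d+sp}}\,dx\Big)^{1/(p-1)}.$$

A *weak solution* in $Q_1$ is a function
$$u\in C\big((-1,0];L^2_{\rm loc}(B_1)\big)\cap L^p_{\rm loc}\big((-1,0];W^{s,p}_{\rm loc}(B_1)\big)\cap L^\infty_{\rm loc}\big((-1,0];L^{p-1}_{sp}\big)$$
such that
$$\int\big(u(x,t'')-u(x,t')\big)\varphi(x)\,dx=-\int_{t'}^{t''}\mathcal E(u(t),\varphi)\,dt \tag{1}$$
whenever $-1<t'<t''\le0$ and $\varphi\in W^{s,p}(\mathbb R^d)$ has compact support in $B_1$. This is the definition in [JSU] restricted to time-independent test functions, so it includes all their weak solutions. Put
$$\mathcal M=\|u\|_{L^\infty(Q_{3/4})}+\operatorname*{ess\,sup}_{-9/16<t\le0}\|u(t)\|_* .$$

**Theorem 1.** *Assume $q<1$, that is, $p<2/(1-s)$. Let $\alpha>0$ satisfy*
$$\alpha\le1\ \text{ if } q>0,\qquad \alpha<1\ \text{ if } q=0,\qquad \alpha\le\tfrac1{1-q}\ \text{ if } q<0 .$$
*Let $u$ be a weak solution in $Q_1$, let $M\ge\mathcal M$ be a positive real number, and put $\ell=\min\{1,M^{(p-2)/(sp)}\}$. Then $u$ has a representative satisfying*
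$$|u(x,t)-u(y,\tau)|\le CM\left[\frac{|x-y|}{\ell}+\Big(\frac{M^{p-2}|t-\tau|}{\ell^{sp}}\Big)^{\alpha}\right] \tag{2}$$
*for all $(x,t),(y,\tau)\in Q_{1/2}$, where $C=C(d,p,s,\alpha)$.*

For $M\ge1$ we have $\ell=1$, and (2) is exactly the estimate of [JSU, Theorem 1.1]:
$$|u(x,t)-u(y,\tau)|\le CM\big(|x-y|+M^{(p-2)\alpha}|t-\tau|^\alpha\big).$$
In [JSU] this is printed with $M=\mathcal M$ and no lower bound on $\mathcal M$. In that form it fails as $\mathcal M\to0$, and the restatement in [GJS] adds $1$ to $\mathcal M$. Section 4 gives a counterexample, which also shows that our Lipschitz constant $CM/\ell$ is optimal for small $M$.

Weak solutions in the sense of [JSU] are locally bounded [S, DZZ], so $\mathcal M$ is finite for them. We quote this fact, as [JSU] does. It is not used in the proof of (2), which relies on no regularity theorem.

### Previous results

Hölder estimates are due to Brasco, Lindgren and Strömqvist [BLS] and to Liao [L]. Biswas and Topp [BT] and Biswas and Sen [BS] obtained elliptic Lipschitz estimates by the Ishii–Lions method [IL].

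The parabolic theorem is due to Jesus, Sobral and Urbano [JSU], who assume in addition that $t\mapsto u(t)$ is continuous in $L^{p-1}_{sp}$. Their proof starts from Liao's theorem and shows that weak solutions are viscosity solutions. It then doubles space and time, and runs a five-stage bootstrap with Hölder and logarithmic moduli on cones of directions. Time regularity comes from barriers and a comparison principle. The same bootstrap is used for the obstacle problem in [JSU2].

Independently, Prasad [P] proved the spatial estimate for $q<0$, allowing all $p>1$, rough translation-invariant kernels and bounded tails. He also uses Hölder continuity, a touching lemma and an Ishii–Lions bootstrap. Giovagnoli, Jesus and Silvestre [GJS] proved Hölder continuity of the gradient and better time regularity for continuous tails, taking [JSU] as their starting point.

### What is new

The main contribution is the proof. A single lemma gives the spatial estimate in the whole range $-1<q<1$, with no case distinction. The time estimate then takes one test function.

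As by-products, we remove the continuity assumption on the tail, reach the endpoint $\alpha=1/(1-q)$ for $q<0$ without it, and find the correct dependence on small $M$.

### The idea

Fix $h$ with $|h|\lesssim r$ and let $v=u(\cdot+h)-u$. Then
$$v(\xi)+v(\xi+h)=u(\xi+2h)-u(\xi).$$
Suppose all increments over $2h$ are at most $2H$, but $\max v>H+\lambda r$. Then at one of any two points $\xi$, $\xi+h$, the function $v$ is more than $\lambda r$ below its maximum. A nonlocal operator sees these points, and it pulls the maximum down at a rate of order at least $(\lambda r)^{p-1}r^{-sp}=\lambda^{p-1}r^q$.

Since $q<1$, this rate beats all localization errors, even when $\lambda$ is a small power of $r$. So halving the scale increases the Lipschitz constant by only $r^\varepsilon$, and these losses are summable.

Several ingredients are borrowed. Doubling the space variable, and treating short jumps through the test function and longer ones by translation, come from the Ishii–Lions method [IL, BT]. Lower bounds for nonlocal dissipation at an extremum are in the spirit of [KNV, CV]. Integrating over doubled variables and passing from space to time regularity by mollification go back to Kruzhkov [K]; see also [BLS]. The convexity argument in Step 2 is as in [AL].

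## 2. Halving the scale

From now on $q<1$. The constants $c,C>0$ depend only on $d,p,s$, and in time estimates also on $\alpha$. We use the elementary inequalities
$$c\,(a-b)^{p-1}\le J(a)-J(b)\le C(|a|+|b|)^{p-2}(a-b)\qquad(a\ge b). \tag{3}$$

Fix the exponents
$$\theta=\frac{1-q}2\in(0,1),\qquad n=d+1+\frac p{1-s},\qquad \varepsilon=\frac{\theta}{n+p}\in(0,1).$$
To a scale $r\in(0,1)$ we attach $\lambda=r^\varepsilon$ and $\rho=\lambda^{1/(1-s)}r$. Then $\rho<r<\lambda$. Since $1-\theta=q+\theta$,
$$\frac{\rho^{p-sp}}r=\lambda^pr^q,\qquad \lambda^{-n}r\le\lambda^{-n}r^{1-\theta}=\lambda^pr^q. \tag{4}$$

Let $D_R=B_R\times B_R\times(-R^2,0)$. We say that $P(\sigma,N,R)$ holds if
$$u(x,t)-u(y,t)\le N\sigma+\frac{|x-y|^2}{\sigma}\qquad\text{for a.e. }(x,y,t)\in D_R .$$
This property persists when $N$ increases or $R$ decreases.

**Lemma 2.** *There is $r_*=r_*(d,p,s)\in(0,1)$ with the following property. Let $u$ be a weak solution in $Q_1$ with*
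$$|u|\le1\ \text{ a.e. in }Q_1,\qquad \|u(t)\|_*\le1\ \text{ for a.e. }t. \tag{5}$$
*Let $0<r\le r_*$, $\lambda=r^\varepsilon$, $1\le N\le2$ and $\frac12+3\lambda\le R\le1$. If $P(2^jr,N,R)$ holds for all integers $j\ge1$, then $P(r,N+\lambda,R-3\lambda)$ holds.*

**Proof.** Take $r_*$ so small that $14r\le\lambda$. Given $x,y$, let $m=\max\{r,|x-y|\}$ and use the hypothesis at the scale $2^jr\in(m,2m]$. This gives
$$|u(x,t)-u(y,t)|\le5\max\{r,|x-y|\}\qquad\text{a.e. in }D_R. \tag{6}$$

Pointwise statements below hold for almost every $(x,y,z,t)$. This is legitimate because all our substitutions are surjective linear maps, under which preimages of null sets are null. We often omit $t$.

**Step 1: the test function.** Choose a smooth $\psi:\mathbb R^d\times(-\infty,0]\to[0,1]$ with $\psi=0$ on $Q_{R-3\lambda}$, $\psi=1$ outside $Q_{R-2\lambda}$, and
$$|\nabla\psi|+|\partial_t\psi|\le C/\lambda,\qquad |D_x^2\psi|\le C/\lambda^2 .$$
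Put
$$\Phi(x,y,t)=\frac{|x-y|^2}r+2r\psi(x,t),\qquad W=u(x,t)-u(y,t)-\Phi,\qquad S=\operatorname*{ess\,sup}_{D_R}W .$$
Suppose the conclusion fails. Then $(N+\lambda)r<S\le2$. Set
$$k=\max\{(N+\lambda)r,\ S-r\rho\},\qquad w=(W-k)_+\mathbf 1_{D_R},\qquad \mu=\iiint w\,dx\,dy\,dt .$$
Since $k<S$, we have $0<\mu<\infty$.

Write $h=x-y$. At a point where $w>0$, the definition of $w$ and $P(2r,N,R)$ give
$$(N+\lambda)r+\frac{|h|^2}r+2r\psi(x,t)<u(x)-u(y)\le2Nr+\frac{|h|^2}{2r}. \tag{7}$$
Hence $|h|^2/(2r)+2r\psi<2r$. In particular $\psi<1$, so $(x,t)\in Q_{R-2\lambda}$. Thus
$$w>0\quad\Longrightarrow\quad |h|<2r,\quad x,y\in B_{R-\lambda},\quad t>t_1:=-(R-2\lambda)^2. \tag{8}$$

**Step 2: testing the equation.** We claim that
$$I:=\int_{t_1}^0\Big[\int\mathcal E\big(u(t),w(\cdot,y,t)\big)\,dy-\int\mathcal E\big(u(t),w(x,\cdot,t)\big)\,dx\Big]dt\ \le\ C\lambda^pr^q\mu . \tag{9}$$

First we check that $I$ makes sense. Let $X$ be the space of functions in $W^{s,p}(\mathbb R^d)$ that vanish outside $B_{R-\lambda}$. Let $e(t)=1+\|u(t)\|_{W^{s,p}(B_{R-\lambda/2})}$, so that $e\in L^p_{\rm loc}((-1,0])$.

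On $B_R$, the slices $w(\cdot,y,t)$ and $w(x,\cdot,t)$ are positive parts of $\pm u(t)$ plus a smooth function. By (8) they belong to $X$, with norm at most $C_re(t)$. By Hölder's inequality and (5), $\|\mathcal E(u(t),\cdot)\|_{X^*}\le C_re(t)^{p-1}$. So $I$ converges absolutely. The $r$-dependent constants $C_r$ play no further role.

For small $\tau>0$, convexity of $a\mapsto\frac12(a-k)_+^2$ gives
$$\tfrac12w(t)^2-\tfrac12w(t-\tau)^2\le w(t)\big(W(t)-W(t-\tau)\big).$$
Integrate over $B_R\times B_R\times(t_1,0)$ and divide by $\tau$. Since $w=0$ before $t_1$, the left side becomes $\frac1{2\tau}\int_{-\tau}^0\iint w^2\ge0$. On the right, apply (1) on $[t-\tau,t]$ with the test functions $w(\cdot,y,t)$ and $w(x,\cdot,t)$. We obtain
$$0\le-I_\tau+2r\|\partial_t\psi\|_\infty\,\mu ,$$
where $I_\tau$ is $I$ with $\mathcal E(u(t),\cdot)$ replaced by its mean over $(t-\tau,t)$. As $\tau\to0$, these means converge in $L^{p/(p-1)}(t_1,0;X^*)$, so $I_\tau\to I$. Hence $I\le Cr\lambda^{-1}\mu$, and (4) gives (9).

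We now bound $I$ from below. Split $K$ into three even nonnegative kernels, for short, medium and long jumps:
$$K_1=(K-K_3)\mathbf 1_{|z|<\rho},\qquad K_2=(K-K_3)\mathbf 1_{\rho\le|z|<\lambda},\qquad K_3=\max\{|z|,\lambda\}^{-d-sp}.$$
Accordingly $\mathcal E=\mathcal E_1+\mathcal E_2+\mathcal E_3$ and $I=I_1+I_2+I_3$. For $i=2,3$ the kernel is not singular, so by symmetry $I_i=2\iiint w\,G_i$, where
$$G_i(x,y,t)=\int\Big[J\big(u(x)-u(x+z)\big)-J\big(u(y)-u(y+z)\big)\Big]K_i(z)\,dz .$$

**Step 3: short jumps.** Fix $(y,t)$ and let $\varphi=w(\cdot,y,t)$ and $f=\Phi(\cdot,y,t)$. By (8), only pairs $x,x+z\in B_R$ contribute to $\mathcal E_1(\cdot,\varphi)$. On $B_R$, the function $\varphi$ is a nondecreasing function of $u-f$. Since $J$ is increasing,
$$\Big[J\big(u(x)-u(x+z)\big)-J\big(f(x)-f(x+z)\big)\Big]\big(\varphi(x)-\varphi(x+z)\big)\ge0 .$$
Integrate, and translate $x$ for each fixed $z$:
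$$\mathcal E_1(u,\varphi)\ge\mathcal E_1(f,\varphi)=\iint\varphi(x)\Big[J\big(f(x)-f(x+z)\big)-J\big(f(x-z)-f(x)\big)\Big]K_1(z)\,dx\,dz .$$
If $\varphi(x)>0$, then $|x-y|<2r$, so $|\nabla f|\le C$ and $|D^2f|\le C/r$ on $B_\rho(x)$. By (3), the last bracket is at most $C|z|^p/r$ in absolute value. Therefore
$$\mathcal E_1(u,\varphi)\ge-C\,\frac{\rho^{p-sp}}{r}\int\varphi .$$
For $\varphi=w(x,\cdot,t)$, the same argument with $-u$ and $f=\Phi(x,\cdot,t)$ gives the same lower bound for $\mathcal E_1(-u,\varphi)=-\mathcal E_1(u,\varphi)$. By (4),
$$I_1\ge-C\lambda^pr^q\mu. \tag{10}$$

**Step 4: medium jumps.** Fix a point $(x,y,t)$ where $w>0$, and put
$$a(z)=u(x)-u(x+z),\qquad b(z)=u(y)-u(y+z),\qquad g=a-b .$$
By (8), the points $x+z$ and $y+z$ lie in $B_R$ whenever $|z|<\lambda$.

*The gain.* Let $3r<|z|<5r$, so that $r<|z+h|<7r$. Since $y+z+h=x+z$,
$$g(z)+g(z+h)=2\big[u(x)-u(y)\big]-\big[u(y+z+2h)-u(y+z)\big].$$
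By (7), the first term exceeds $2(N+\lambda)r+2|h|^2/r$. By $P(2r,N,R)$, the last bracket is at most $2Nr+2|h|^2/r$. Hence
$$g(z)+g(z+h)>2\lambda r .$$
So $z$ or $z+h$ belongs to the set
$$E=\{\zeta:\ r<|\zeta|<7r,\ g(\zeta)>\lambda r\},$$
and therefore $|E|\ge\frac12|B_{5r}\setminus B_{3r}|$. Since $7r\le\lambda/2$, we have $K_2\ge K/2\ge cr^{-d-sp}$ on $E$. By (3),
$$\int_E\big[J(a)-J(b)\big]K_2\,dz\ge c(\lambda r)^{p-1}r^{-sp}=c\lambda^{p-1}r^q .$$

*The loss.* Let $\rho\le|z|<\lambda$. Since $W(x,y)>S-r\rho$ and $W(x+z,y+z)\le S$,
$$g(z)=W(x,y)-W(x+z,y+z)+2r\big(\psi(x)-\psi(x+z)\big)\ge-Cr|z|/\lambda .$$
By (6), $|a|+|b|\le10(r/\rho)|z|$. Hence (3) gives
$$\int_{E^c}\big[J(a)-J(b)\big]K_2\,dz\ge-\frac{Cr}\lambda\Big(\frac r\rho\Big)^{p-2}\int_\rho^1\sigma^{q-1}\,d\sigma .$$
Since $q>-\theta$, the last integral is at most $\rho^{-\theta}/\theta$. Since $r/\rho=\lambda^{-1/(1-s)}$, the right side is at least
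$$-C\lambda^{-1}(r/\rho)^{p-2+\theta}r^{1-\theta}\ge-C\lambda^{-n}r^{1-\theta}=-C\lambda^pr^q .$$

Adding the gain and the loss, and integrating against $w$, we get
$$I_2\ge\big(c\lambda^{p-1}-C\lambda^p\big)r^q\mu. \tag{11}$$

**Step 5: long jumps.** For $x\in B_1$ and $\xi\in\mathbb R^d$ we have $\max\{|x-\xi|,\lambda\}\ge\lambda(1+|\xi|)/3$. So the Lipschitz function $K_3$ satisfies
$$K_3(x-\xi)+|\nabla K_3(x-\xi)|\le C\lambda^{-n}(1+|\xi|)^{-d-sp}.$$
For $|\beta|\le1$ we also have $|J(\beta-u)|+|J'(\beta-u)|\le C(1+|u|^{p-1})$. By (5), the function
$$F(\beta,x)=\int J\big(\beta-u(\xi,t)\big)K_3(x-\xi)\,d\xi$$
is therefore $C\lambda^{-n}$-Lipschitz on $[-1,1]\times B_1$. Where $w>0$, (6) and (8) give
$$|G_3|=|F(u(x),x)-F(u(y),y)|\le C\lambda^{-n}r .$$
By (4),
$$I_3\ge-C\lambda^pr^q\mu. \tag{12}$$

**Conclusion.** Combine (9)–(12) and divide by $\lambda^{p-1}r^q\mu$. This gives $c\le C\lambda\le Cr_*^\varepsilon$, which is false if $r_*$ is small. ∎

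## 3. Proof of Theorem 1

Fix $r_0\in(0,r_*]$ so small that the scales $r_j=2^{-j}r_0$, $j\in\mathbb Z$, satisfy $\sum_{j\ge1}r_j^\varepsilon\le\frac16$. We first treat a weak solution with
$$|u|\le r_0/2\ \text{ a.e. in }Q_1,\qquad \|u(t)\|_*\le1\ \text{ for a.e. }t. \tag{13}$$

### Space

Let $\beta_j=\sum_{i=1}^jr_i^\varepsilon$, with $\beta_0=0$. We claim that, for every $j\ge0$,
$$P(r_i,\,1+\beta_j,\,1-3\beta_j)\quad\text{holds for all integers } i\le j .$$
For $j=0$ this follows from (13). Lemma 2 with $r=r_{j+1}$ takes us from $j$ to $j+1$.

So $P(r_i,2,\frac12)$ holds for all $i\in\mathbb Z$. Choosing $|x-y|<r_i\le2|x-y|$ gives
$$|u(x,t)-u(y,t)|\le5|x-y| \tag{14}$$
almost everywhere in $D_{1/2}$. Since $u$ is continuous in time with values in $L^2_{\rm loc}$, the function $u(t)$ has a $5$-Lipschitz representative on $B_{1/2}$ for every $t\in(-\frac14,0]$. We use this representative.

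### Time

Fix $0\le\eta\in C_c^\infty(B_{1/4})$ with $\int\eta=1$. For $0<\delta\le1$ let $\varphi=\delta^{-d}\eta(\cdot/\delta)$. Then
$$\Big|u(0,t)-\int u(t)\varphi\Big|\le5\delta,\qquad \|\varphi-\varphi(\cdot+z)\|_{L^1}\le C\min\{1,|z|/\delta\}.$$
Using (14) for $|z|<\frac14$ and (13) for $|z|\ge\frac14$, we find, for a.e. $t\in(-\frac14,0)$,
$$|\mathcal E(u(t),\varphi)|\le C+C\int_0^1\sigma^{q-1}\min\{1,\sigma/\delta\}\,d\sigma .$$
The right side is at most $C$ if $q>0$, at most $C(1+|\log\delta|)$ if $q=0$, and at most $C\delta^q$ if $q<0$. In each case it is at most $C\delta^{1-1/\alpha}$. By (1),
$$|u(0,t)-u(0,0)|\le10\delta+C|t|\,\delta^{1-1/\alpha}.$$
Taking $\delta=|t|^\alpha$ gives
$$|u(0,t)-u(0,0)|\le C|t|^\alpha\qquad(-\tfrac14<t\le0). \tag{15}$$

### Scaling

Now let $u$, $M$ and $\ell$ be as in Theorem 1, and let $(x_0,t_0)\in Q_{1/2}$. Put $\kappa=\min\{\frac14,4^{-1/(sp)}\}$. For $A\ge1$ define
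$$v(x,t)=\frac{u(x_0+\kappa\ell x,\ t_0+Tt)}{AM},\qquad T=(AM)^{2-p}(\kappa\ell)^{sp}.$$
Since $\ell^{sp}\le M^{p-2}$, we have $T\le\frac14$. So the change of variables maps $Q_1$ into $Q_{3/4}$, and $v$ is a weak solution in $Q_1$ with $|v|\le1/A$ there. Moreover,
$$(AM)^{p-1}\|v(t)\|_*^{p-1}\le CM^{p-1}+(\kappa\ell)^{sp}\int_{|\xi|\ge3/4}\frac{|u(\xi,t_0+Tt)|^{p-1}}{|\xi-x_0|^{d+sp}}\,d\xi\le CM^{p-1}.$$
Thus $v$ satisfies (13) for a suitable $A=A(d,p,s)$.

In particular, each $u(t_0)$ has a continuous representative on $B_{1/2}$. For these representatives, (14) and (15) give
$$|u(x,t_0)-u(x_0,t_0)|\le CM\,\frac{|x-x_0|}\ell,\qquad |u(x_0,t)-u(x_0,t_0)|\le CM\Big(\frac{t_0-t}T\Big)^\alpha$$
when $|x-x_0|<\kappa\ell/2$ and $0\le t_0-t<T/4$. For the remaining $x\in B_{1/2}$ and $t\in(-\frac14,t_0]$, the same inequalities hold because $|u|\le M$. Since $1/T=CM^{p-2}\ell^{-sp}$ and $(x_0,t_0)$ is arbitrary, (2) follows. ∎

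## 4. The factor $\ell$ is necessary

This section is not used in the proof of Theorem 1. Let $p>2$.

We quote the standard existence result for the Cauchy problem [V, Section 2]. For $V_0\in C_c^\infty(\mathbb R^d)$, the $L^2$ gradient flow of $\frac1p\mathcal E(f,f)$ starting from $V_0$ is a weak solution $V$ in $\mathbb R^d\times(0,\infty)$. It belongs to $C([0,\infty);L^2(\mathbb R^d))$ and satisfies $|V|\le\|V_0\|_\infty$.

Take $V_0\neq0$, and choose $t_*>0$ with $V(t_*)\ne0$. Being in $L^2(\mathbb R^d)$, the function $V(t_*)$ is not constant. By scaling,
$$u_\delta(x,t)=(t_*\delta^{sp})^{1/(p-2)}\,V\big(x/\delta,\ t_*(t+1)\big)$$
is a weak solution in $Q_1$. It is bounded and continuous in time with values in $L^2(\mathbb R^d)$, so it also satisfies the tail continuity assumption of [JSU].

As $\delta\to0$, the quantity $M=\mathcal M(u_\delta)$ is comparable to $\delta^{sp/(p-2)}$, so $\ell$ is comparable to $\delta$. Since $V(t_*)$ is not constant, the Lipschitz constant of $u_\delta(\cdot,0)$ on $B_{1/2}$ is at least a fixed multiple of $\delta^{sp/(p-2)-1}$, and hence of $M/\ell$.

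Therefore no bound of the form $C\mathcal M$ on the Lipschitz constant can hold for small $\mathcal M$, and the bound $CM/\ell$ in (2) has the optimal order.

## References

[AL] H. W. Alt, S. Luckhaus, *Quasilinear elliptic-parabolic differential equations*, Math. Z. 183 (1983).

[BLS] L. Brasco, E. Lindgren, M. Strömqvist, *Continuity of solutions to a nonlinear fractional diffusion equation*, J. Evol. Equ. 21 (2021).

[BS] A. Biswas, A. Sen, *Improved Hölder regularity of fractional $(p,q)$-Poisson equation with regular data*, arXiv:2507.09920.

[BT] A. Biswas, E. Topp, *Lipschitz regularity of fractional $p$-Laplacian*, arXiv:2504.09457.

[CV] P. Constantin, V. Vicol, *Nonlinear maximum principles for dissipative linear nonlocal operators and applications*, Geom. Funct. Anal. 22 (2012).

[DZZ] M. Ding, C. Zhang, S. Zhou, *Local boundedness and Hölder continuity for the parabolic fractional $p$-Laplace equations*, Calc. Var. Partial Differential Equations 60 (2021).

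[GJS] D. Giovagnoli, D. Jesus, L. Silvestre, *Hölder gradient estimates for fractional $p$-caloric functions*, arXiv:2609.20097.

[IL] H. Ishii, P.-L. Lions, *Viscosity solutions of fully nonlinear second-order elliptic partial differential equations*, J. Differential Equations 83 (1990).

[JSU] D. Jesus, A. Sobral, J. M. Urbano, *Fractional $p$-caloric functions are Lipschitz*, arXiv:2603.12065.

[JSU2] D. Jesus, A. Sobral, J. M. Urbano, *Lipschitz regularity for the parabolic $(s,p)$-obstacle problem*, arXiv:2607.04725.

[K] S. N. Kruzhkov, *First order quasilinear equations in several independent variables*, Mat. Sb. 81 (1970).

[KNV] A. Kiselev, F. Nazarov, A. Volberg, *Global well-posedness for the critical 2D dissipative quasi-geostrophic equation*, Invent. Math. 167 (2007).

[L] N. Liao, *Hölder regularity for parabolic fractional $p$-Laplacian*, Calc. Var. Partial Differential Equations 63 (2024).

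[P] H. Prasad, *Lipschitz regularity for parabolic fractional $p$-Laplace equations*, arXiv:2603.21956.

[S] M. Strömqvist, *Local boundedness of solutions to non-local parabolic equations modeled on the fractional $p$-Laplacian*, J. Differential Equations 266 (2019).

[V] J. L. Vázquez, *The evolution fractional $p$-Laplacian equation in $\mathbb R^N$. Fundamental solution and asymptotic behaviour*, Nonlinear Anal. 199 (2020); arXiv:2004.05799.
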